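\documentclass[12pt]{article}

\usepackage{fullpage,indentfirst}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theointro}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}[1][Proof]{\noindent{\sc #1.}}{\hfill$\square$\medskip}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lb}{\mathfrak{b}}
\newcommand{\ls}{\mathfrak{s}}
\newcommand{\ltt}{\mathfrak{t}}
\newcommand{\GB}{\mathcal{B}}
\newcommand{\dyn}{\mathcal{D}}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}

\begin{document}

\begin{center}
{\large\bf A short proof of the classification\\ of spherical pairs of minimal rank}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Abstract.}
Let $H$ be a simple subgroup of a complex semisimple adjoint group $G$.
The pair $(G,H)$ is spherical of minimal rank if a maximal torus of $H$ fixes
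a point of an open $H$-orbit in the flag variety of $G$.
N.~Ressayre classified these pairs. We give a short proof of his theorem from
the basic theory of semisimple Lie algebras.
A look at one tangent space shows that the roots of $G$ restrict to roots of $H$,
at most two to one. For a given $H$, this condition leaves room for at most
three pairs, and the classical examples account for all of them.

\section{Introduction}

Let $G$ be a complex connected reductive group with flag variety $\GB$, and let
$H$ be a closed subgroup. Following \cite{Res}, we call $(G,H)$ a
{\it spherical pair of minimal rank} if some point of $\GB$ has an open
$H$-orbit and is fixed by a maximal torus of $H$.
(A subgroup with an open orbit in $\GB$ has finitely many orbits there
\cite{Bri,Vin}, so such an $H$ is spherical in the usual sense.)

In \cite{Res}, Ressayre reduces the description of these pairs to the case
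where $G$ is semisimple adjoint and $H$ is simple. His main theorem settles
that case, and our purpose is to give it a simpler proof.

\begin{theointro}[Ressayre]
\label{th:main}
Let $H$ be a simple subgroup of a semisimple adjoint group $G$.
Then $(G,H)$ is a spherical pair of minimal rank if and only if it is
isomorphic to one of the following pairs:
\begin{enumerate}
\item $(K,K)$, for $K$ simple adjoint;
\item $(K\times K,\ {\rm diag}\,K)$, for $K$ simple adjoint;
\item $({\rm PSL}_{2n},{\rm PSp}_{2n})$, for $n\geq 2$;
\item $({\rm PSO}_{2n},{\rm SO}_{2n-1})$, for $n\geq 4$;
\item $({\rm SO}_7,G_2)$;
\item $(E_6,F_4)$.
\end{enumerate}
\end{theointro}

Let us describe the earlier work. The proof in \cite[Section~4]{Res} projects
the Dynkin diagram of $G$ onto that of $H$. The projection is built in six
lemmas. They pass to centralizers of subtori, and they use the rank of a
spherical variety, a theorem of Richardson on fixed points, and a bracket
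computation in three cases. The pairs with $H$ of rank two are then found by
enumeration: nine colored diagrams lead to a table of seven candidates, five of
which are excluded one by one.

Knop and Schalke \cite[Section~4]{KS} met the same list when classifying what
they call foldings of a Dynkin diagram. They show by a case analysis that,
apart from one example in type $B_3$, foldings are diagram automorphisms; for
the link with minimal rank they rely on \cite{Res}.
Francone and Ressayre \cite[Section~2.5]{FR}, starting from the lemmas of
\cite{Res}, express the $\mathfrak{sl}_2$-triples of $H$ in terms of those of
$G$. Their formula implies the folding axioms, and the combination of these
three papers is the shortest earlier route to Theorem~\ref{th:main} that we know.
Related quotients of Dynkin diagrams occur in the theory of Lie algebras graded
by a root system \cite{Ner,BMR}.

We keep from \cite{Res} the projection of diagrams and the use of generators to
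recover the pair from it. We keep from \cite{FR} the computation in
Lemma~\ref{lem:triples}. Both are proved again here. The simplifications are
the following.
\begin{itemize}
\item The weights of a single tangent space of $\GB$ show that roots restrict
to roots, at most two to one. No localization and no theory of spherical
varieties is needed. This property even characterizes minimal rank
(Proposition~\ref{prop:criterion}), so the examples can be checked by counting
roots.
\item A sign argument replaces the bracket computation (Lemma~\ref{lem:base}).
\item Once an edge of the diagram of $H$ is oriented from long to short, the
edges above it form the graph of a surjection between sets with at most two
elements (Lemma~\ref{lem:edge}). This remark rests on the same relations between
Cartan integers as \cite{KS}. It replaces both the rank two enumeration of
\cite{Res} and the case analysis of \cite{KS}.
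\end{itemize}
We never have to identify the diagram of $G$ or to list diagram automorphisms.
Besides textbook facts on roots and weights \cite{Hum}, we use only the
existence of the classical inclusions named in the theorem.

In Section~\ref{sec:def}, we translate minimal rank into a condition on roots.
In Section~\ref{sec:class}, we classify the pairs which satisfy it.

\section{An equivalent definition}
\label{sec:def}

\subsection{Restriction of roots}

From now on, $G$ is semisimple adjoint and $H$ is simple. Simple groups are
taken to be connected; the remark at the end of the paper shows that nothing is
lost by this convention.
Let $S\subset T$ be maximal tori of $H$ and $G$. Lie algebras are denoted by
the corresponding Gothic letters.
Let $\Phi_\g\subset\ltt^*$ and $\Phi_\h\subset\ls^*$ be the root systems, and let
$\rho:\ltt^*\to\ls^*$ be the restriction map.
We write $a,b$ for roots of $\g$ and $\alpha,\beta$ for roots of $\h$. All the
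coroots $a^\vee$ and $\alpha^\vee$ are regarded as elements of $\ltt$.

The {\it fibre} of $\alpha\in\Phi_\h$ is
$F_\alpha=\{a\in\Phi_\g:\rho(a)=\alpha\}$.
The $\alpha$-weight space of $\ls$ in $\g$ is $\bigoplus_{a\in F_\alpha}\g_a$.
It contains $\h_\alpha$, so $F_\alpha$ is not empty. Consider the condition
\begin{equation}
\rho(\Phi_\g)\subset\Phi_\h,\qquad\mbox{and}\qquad
|F_\alpha|\leq 2\ \mbox{ for all }\alpha\in\Phi_\h.
\tag{R}
\end{equation}
It does not depend on the choice of the tori, since the $\rho(a)$ are the
weights of $\ls$ in $\g$, counted with multiplicity, with $\dim T$ zeros removed.

For $\alpha\in\Phi_\h$, choose $X_\alpha\in\h_\alpha$ and
$Y_\alpha\in\h_{-\alpha}$ with $[X_\alpha,Y_\alpha]=\alpha^\vee$, and decompose
them:
\begin{equation}
\label{eq:XY}
X_\alpha=\sum_{a\in F_\alpha}x_a,\qquad Y_\alpha=\sum_{a\in F_\alpha}y_a,
\qquad x_a\in\g_a,\quad y_a\in\g_{-a}.
\end{equation}

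\begin{lemma}
\label{lem:triples}
Assume {\rm (R)} and let $\alpha\in\Phi_\h$. Distinct elements of $F_\alpha$
are orthogonal, and $[x_a,y_a]=a^\vee$ for all $a\in F_\alpha$; in particular
$x_a\neq0$. Moreover,
\begin{equation}
\label{eq:sum}
\pair{\rho(\lambda)}{\alpha}=\sum_{a\in F_\alpha}\pair{\lambda}{a}
\qquad\mbox{for all }\lambda\in\ltt^*.
\end{equation}
\end{lemma}

\begin{proof}
Let $a\neq a'$ be in $F_\alpha$. Then $a+a'$ and $a-a'$ restrict to $2\alpha$
and $0$, so by (R) neither is a root. Hence $a$ and $a'$ are orthogonal, and
$[x_a,y_{a'}]=0$. Writing $[x_a,y_a]=c_a\,a^\vee$, we get
$\alpha^\vee=[X_\alpha,Y_\alpha]=\sum_{a\in F_\alpha}c_a\,a^\vee$.
Evaluating $a\in F_\alpha$ on both sides gives $2=2c_a$. So $c_a=1$ and
$\alpha^\vee=\sum_{a\in F_\alpha}a^\vee$, which is (\ref{eq:sum}).
\end{proof}

\subsection{Minimal rank and restriction of roots}

\begin{prop}
\label{prop:criterion}
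The pair $(G,H)$ is spherical of minimal rank if and only if {\rm (R)} holds.
\end{prop}

\begin{proof}
The tangent space of $\GB$ at the point with stabilizer $B$ is $\g/\lb$, and
the $H$-orbit of this point is open if and only if $\h+\lb=\g$.

Assume that $(G,H)$ is of minimal rank. We can then choose
$S\subset T\subset B$ with $\h+\lb=\g$, and we get a surjection of $S$-modules
$$
\h/\ls\longrightarrow\g/\lb.
$$
The weights of $\h/\ls$ are the roots of $\h$, each with multiplicity one.
So the roots of $\g$ which are negative for $B$ restrict to pairwise distinct
roots of $\h$. Changing signs, the same holds for the positive ones.
This proves (R).

Conversely, assume (R). Let $E$ be the kernel of $\rho$ in the real span of
$\Phi_\g$. If $\{a,a'\}$ is a fibre with two elements, then $a-a'\in E$ and
$\pair{a-a'}{a}=2$, so $a^\vee$ does not vanish on $E$. We can therefore choose
$\lambda\in E$ with $\pair{\lambda}{a}\neq0$ for every $a$ lying in such a
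fibre. Choose a Borel subgroup $B\supset T$ for which $\lambda$ is dominant.
By (\ref{eq:sum}), $\pair{\lambda}{a}+\pair{\lambda}{{a'}}=0$ for each fibre
$\{a,a'\}$ with two elements, so no fibre contains two negative roots.
Thus $X_{\rho(a)}\equiv x_a$ modulo $\lb$ for every negative root $a$.
These $x_a$ span $\g/\lb$, so $\h+\lb=\g$. As $S\subset B$, the pair is of
minimal rank.
\end{proof}

\section{Classification}
\label{sec:class}

In Sections~\ref{sec:simple}--\ref{sec:unique}, we assume that (R) holds.

\subsection{Simple roots}
\label{sec:simple}

Fix a base $\Delta_\h$ of $\Phi_\h$, and set
$\Delta_\g=\bigcup_{\alpha\in\Delta_\h}F_\alpha$.

\begin{lemma}
\label{lem:base}
The set $\Delta_\g$ is a base of $\Phi_\g$.
\end{lemma}

\begin{proof}
Let $z\in\ls$ satisfy $\alpha(z)=1$ for all $\alpha\in\Delta_\h$. By (R), every
root of $\g$ takes a nonzero integer value on $z$. So $z$ defines a system of
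positive roots of $\g$. The elements of $\Delta_\g$ take the value $1$, hence
are simple.

Conversely, let $b$ be simple. Since $\rho(b)$ is a positive root of $\h$, we have
$\pair{\rho(b)}{\alpha}>0$ for some $\alpha\in\Delta_\h$. By (\ref{eq:sum}),
$\pair{b}{a}>0$ for some $a\in F_\alpha$. As $a$ and $b$ are both simple,
$b=a$.
\end{proof}

\subsection{Edges}

Let $\dyn_\g$ and $\dyn_\h$ be the Dynkin diagrams with vertex sets $\Delta_\g$
and $\Delta_\h$. For two vertices $u,v$ of the same diagram, we write
$$
u\xrightarrow{\ k\ }v\qquad\mbox{if}\qquad
\pair{v}{u}=-1\ \mbox{ and }\ \pair{u}{v}=-k.
$$
Every edge can be written in this way, with $k\in\{1,2,3\}$. If $k>1$, then $u$
is long and $v$ is short. By Lemma~\ref{lem:triples}, no edge of $\dyn_\g$ has
both ends in the same fibre.

\begin{lemma}
\label{lem:edge}
Let $\alpha\neq\beta$ be in $\Delta_\h$. If they are not joined, then no edge
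joins $F_\alpha$ to $F_\beta$. If $\alpha\xrightarrow{\ k\ }\beta$, then the
subdiagram of $\dyn_\g$ on $F_\alpha\cup F_\beta$ is one of the following,
where $a,a'\in F_\alpha$ and $b,b'\in F_\beta$:
$$
{\rm (i)}\quad a\xrightarrow{\ k\ }b\,;\qquad\quad
{\rm (ii)}\quad
\begin{array}{c}a\xrightarrow{\ k\ }b\\ a'\xrightarrow{\ k\ }b'\end{array};
\qquad\quad
{\rm (iii)}\quad b\xleftarrow{\ 1\ }a\xrightarrow{\,k-1\,}b'\quad(k>1).
$$
\end{lemma}

\begin{proof}
For $b\in F_\beta$ and $a\in F_\alpha$ respectively, (\ref{eq:sum}) gives
$$
\sum_{a\in F_\alpha}\pair{b}{a}=\pair{\beta}{\alpha}
\qquad\mbox{and}\qquad
\sum_{b\in F_\beta}\pair{a}{b}=\pair{\alpha}{\beta}.
$$
By Lemma~\ref{lem:base}, all the terms are nonpositive integers. The first
assertion follows.

Let $\alpha\xrightarrow{\ k\ }\beta$. The first sum is $-1$. So each
$b\in F_\beta$ has exactly one neighbour $p(b)$ in $F_\alpha$, and
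$p(b)\xrightarrow{\ k_b\ }b$ for some $k_b\geq1$. The second equality now reads
$$
\sum_{b\in p^{-1}(a)}k_b=k\qquad\mbox{for all }a\in F_\alpha.
$$
In particular $p:F_\beta\to F_\alpha$ is onto. If $p$ is bijective, we are in
case (i) or (ii). If not, $F_\alpha=\{a\}$, $F_\beta=\{b,b'\}$ and
$k_b+k_{b'}=k\leq3$, which is case (iii).
\end{proof}

\subsection{Uniqueness}
\label{sec:unique}

\begin{prop}
\label{prop:unique}
The function $m(\alpha)=|F_\alpha|$ on $\Delta_\h$ is of one of three kinds:
\begin{itemize}
\item[\rm (I)] $m=1$ everywhere;
\item[\rm (II)] $m=2$ everywhere;
\item[\rm (III)] $\h$ has two root lengths, $m=1$ on long roots and $m=2$ on
short roots.
\end{itemize}
The type of $\h$ and the kind of $m$ determine the pair $(G,H)$ up to
isomorphism.
\end{prop}

\begin{proof}
The diagram $\dyn_\h$ is a tree with at most one multiple edge. By
Lemma~\ref{lem:edge}, $m$ can change only along that edge, from $1$ at the long
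end to $2$ at the short end. This gives the three kinds.

The same lemma shows, by adding one vertex at a time, that above a subtree on
which $m$ is constant, $\dyn_\g$ consists of $m$ disjoint copies of that
subtree. This describes $\dyn_\g$ for the kinds (I) and (II). For the kind
(III), there is one copy of the subtree of long roots and there are two copies
of the subtree of short roots. They are joined as in (iii), in a way which is
unique up to exchanging the last two copies.

So if $(G',H')$ is a second pair satisfying (R), of the same type and kind,
there is an isomorphism $a\mapsto a'$ from $\dyn_\g$ to $\dyn_{\g'}$ which maps
fibres onto fibres. By Lemmas~\ref{lem:triples} and~\ref{lem:base}, the
$x_a,y_a$ $(a\in\Delta_\g)$ are Chevalley generators of $\g$, and likewise for
$\g'$. The isomorphism theorem \cite[18.4]{Hum} says that an isomorphism of
Dynkin diagrams lifts to an isomorphism of semisimple Lie algebras matching any
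given Chevalley generators. We obtain an isomorphism $\g\to\g'$ with
$x_a\mapsto x_{a'}$ and $y_a\mapsto y_{a'}$. By (\ref{eq:XY}), it sends the
generators $X_\alpha,Y_\alpha$ $(\alpha\in\Delta_\h)$ of $\h$ to those of $\h'$.
It induces an isomorphism $G\to G'$ of adjoint groups, which maps $H$ onto $H'$
because these groups are connected.
\end{proof}

\subsection{Existence}

It remains to check that the pairs of Theorem~\ref{th:main} satisfy (R) and
realize every type and kind. We use the following classical fact.

\begin{lemma}
\label{lem:short}
Let $H$ be a simple adjoint group with two root lengths, and let $V$ be a
finite-dimensional $H$-module on which $H$ acts nontrivially. Then every short
root is a weight of $V$.
\end{lemma}

\begin{proof}
The weights of $V$ lie in the root lattice. This lattice is generated by the
short roots: if $\alpha\xrightarrow{\ k\ }\beta$ is the multiple edge, then
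$\alpha=s_\alpha(\beta)-\beta$, and all long roots are conjugate to $\alpha$.
Among all expressions $\mu=\gamma_1+\cdots+\gamma_r$ of nonzero weights of $V$
as sums of short roots, choose one with $r$ minimal. Since $(\mu,\mu)>0$, we
have $(\mu,\gamma_i)>0$ for some $i$. Then $\mu-\gamma_i$ is a weight of $V$,
and it is zero by minimality. So one short root is a weight, and by Weyl group
invariance all of them are.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{prop:criterion}, we have to classify the pairs satisfying
(R). The pairs 1 and 2 clearly satisfy (R). They realize the kinds (I) and (II)
for every type of $\h$.

In the pairs 3--6, the group $H$ is adjoint and has two root lengths. It acts
nontrivially on $\g/\h$, since $\h$ is not an ideal of the simple Lie algebra
$\g$. By Lemma~\ref{lem:short}, each short root is a weight of both $\h$ and
$\g/\h$. Hence $|F_\alpha|\geq2$ for $\alpha$ short, while $|F_\alpha|\geq1$
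for $\alpha$ long. The numbers $\ell$ and $s$ of long and short roots of $\h$
are as follows.
$$
\begin{array}{|c|c|c|c|}
\hline
(\g,\h)&|\Phi_\g|&\ell&s\\
\hline
(A_{2n-1},C_n)&2n(2n-1)&2n&2n(n-1)\\
(D_n,B_{n-1})&2n(n-1)&2(n-1)(n-2)&2(n-1)\\
(B_3,G_2)&18&6&6\\
(E_6,F_4)&72&24&24\\
\hline
\end{array}
$$
In each row $|\Phi_\g|=\ell+2s$. So the fibres exhaust $\Phi_\g$ and all the
above inequalities are equalities. Thus these pairs satisfy (R) and are of kind
(III).

Finally, $C_n$ $(n\geq2)$, $B_{n-1}$ $(n\geq4)$, $G_2$ and $F_4$ are all the
types with two root lengths. So the list realizes every type and kind allowed
by Proposition~\ref{prop:unique}, and by that proposition it is complete.
\end{proof}

\noindent{\sc Remark.}
No new pair arises if only the identity component of $H$ is assumed to be
simple. Indeed, minimal rank depends only on that component, and each
connected simple $H$ satisfying (R) is its own normalizer. To see this, let
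$g\in G$ normalize $H$. After multiplying $g$ by an element of $H$, we may
assume that it normalizes $S$ and permutes the $X_\alpha$,
$\alpha\in\Delta_\h$. By (R), the centralizer of $\ls$ in $\g$ is $\ltt$.
So $g$ normalizes $T$ and preserves the base $\Delta_\g$, whence $g\in T$.
Then $g$ fixes each of these $X_\alpha$, hence each $x_a$ with $a\in\Delta_\g$.
As $G$ is adjoint, $g=1$.

\end{document}
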